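\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\psp}{\par\vspace{0.35cm}}
\begin{document}

\begin{center}{\LARGE\bf Simple Lie and Jordan Superalgebras\\[2mm] of Linear Growth}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{center}{\Large\bf Abstract}\end{center}

{\small Over any field of characteristic 0, we construct continuum many finitely generated simple Lie superalgebras of linear growth whose even parts are locally finite-dimensional. Thus the super version of Mathieu's question, whether simple Lie algebras of linear growth come from curves, has a negative answer. The construction also gives finitely generated simple Lie, Jordan and Poisson superalgebras of growth $n^{\alpha}$ for every real $\alpha\geq 1$. In particular, Bergman's gap fails for simple Jordan superalgebras.}

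\section{Introduction}

Simple $\mathbb{Z}$-graded Lie algebras of finite growth were classified by Mathieu [M1]. He has recently asked what happens when the grading is dropped [M2]: in characteristic 0, is every finitely generated simple Lie algebra of linear growth the algebra $\Vect(X)$ of vector fields on a smooth affine curve $X$? He proved that it is, provided that there is a filtration whose associated graded algebra is Noetherian and has components of dimension at most one in large degrees.

The graded theory of superalgebras suggests a similar picture. The Kac--van de Leur conjecture [KvL], with the addition of [CK], lists the simple graded Lie superalgebras of growth one that contain the Witt algebra (see [CLY] for recent work). All of them consist of vector fields on supercurves. The graded simple Jordan superalgebras of growth one were classified by Kac, Mart\'{\i}nez and Zelmanov [KMZ]. This leads to the super version of Mathieu's question: does every finitely generated simple Lie superalgebra of linear growth come from a curve? We shall show that the answer is no.

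A second question concerns the possible rates of growth. By Bergman's theorem (cf. [KL]), no associative algebra has Gelfand--Kirillov dimension strictly between 1 and 2. Mart\'{\i}nez and Zelmanov [MZ] proved the same for Jordan algebras. On the other hand, Petrogradsky [P] constructed self-similar Lie superalgebras with dimension in this interval, and de Morais Costa and Petrogradsky [CP] found a just infinite one of linear growth. Petrogradsky and Shestakov obtained related Poisson and Jordan superalgebras [PS2], and showed that the gap fails for Jordan superalgebras [PS1]. None of these superalgebras is simple. We shall show that the gap fails for simple ones as well.

The papers just cited are the closest earlier work. Our basic recursion is modelled on that of [CP], and infinite sums in a Grassmann Poisson superalgebra already appear in [PS2]. The new points are the use of self-conjugate variables, which makes the algebras simple, and a subadditive function on monomials, which keeps their growth linear.

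We now fix the terminology. The base field $\F$ has characteristic 0, and $\N=\{0,1,2,\dots\}$. The parity of a homogeneous element $a$ is $|a|$, and ideals are $\mathbb{Z}_2$-graded. A {\it Poisson superalgebra} is a unital associative supercommutative algebra with an even Lie superbracket $\{\cdot,\cdot\}$ such that each $\{a,\cdot\}$ is a superderivation of the product. It is {\it simple} if no proper nonzero ideal of the product is stable under all $\{a,\cdot\}$.

Let $A$ be a Lie, Jordan or Poisson superalgebra generated by a finite set $S$ of homogeneous elements. Denote by $A(n)$ the span of all words in $S$ of length at most $n$, together with $1$ in the unital case. In the Poisson case, words may use both operations. Call a positive function $\gamma$ on the positive integers {\it admissible} if
\begin{equation}
\gamma(n)/n\ \mbox{ is nondecreasing},\qquad \gamma(2n)\leq C\gamma(n)\ \mbox{ for some constant }C.
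\end{equation}
We say that $A$ has {\it growth} $\gamma$ if, for some constant $c$,
\begin{equation}
c^{-1}\gamma(n)\leq\dim A(n)\leq c\,\gamma(n)\qquad\mbox{for all }n\geq1.
\end{equation}
For admissible $\gamma$, this does not depend on $S$. Growth $n^{\alpha}$ implies Gelfand--Kirillov dimension $\alpha$. {\it Linear growth} means $\gamma(n)=n$; this is the condition used in [M2].
\psp

{\bf Main Theorem}. {\it Let $\gamma$ be admissible, for instance $\gamma(n)=n^{\alpha}$ with $\alpha\geq1$. There are continuum many pairwise non-isomorphic finitely generated simple Lie superalgebras $L$ of growth $\gamma$ with the following properties:

{\rm (a)} the even part of $L$ is locally finite-dimensional and satisfies no polynomial identity;

{\rm (b)} the operator $\ad a$ is algebraic for every homogeneous $a\in L$;

{\rm (c)} $L$ is not finitely presented.

\noindent There are also continuum many pairwise non-isomorphic finitely generated simple Poisson superalgebras of growth $\gamma$, and continuum many such unital Jordan superalgebras. All these algebras remain simple under extension of the base field.}
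\psp

By (a), $L$ contains neither the Witt algebra nor any $\Vect(X)$. Mathieu's question for ordinary Lie algebras is not settled here, since odd variables are essential to our method.

In Section 2, we construct a Poisson superalgebra of infinite series. In Section 3, we find in it simple finitely generated subalgebras of prescribed growth. In Section 4, we pass to Lie and Jordan superalgebras and complete the proof of the Main Theorem.

\section{Motivation and General Construction}

We first explain the choice of generators, and then construct the algebra that contains them.

\subsection{Motivation}

The Lie superalgebra of [CP] acts on the Grassmann algebra in $x_0,x_1,\dots$. It is generated by the first two of the odd derivations
\begin{equation}
v_k=\partial_{x_k}+x_kx_{k+1}v_{k+2},\qquad k\in\N.
\end{equation}
They satisfy $[v_{k+1},[v_k,v_k]]=2v_{k+2}$. So the $k$th variable is reached by words of length about $2^k$, which is also the number of monomials in $k$ variables. This accounts for the linear growth. However, the algebra is positively graded, and hence is not simple.

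To obtain a simple algebra, one would like to generate the functions $x_k$ as well as the derivations. There are $k2^k$ independent vector fields in $k$ odd variables, which is too many for linear growth, but there are only $2^k$ Hamiltonians. If $\{\theta_i,\theta_j\}=\delta_{i,j}$, then the one element $\theta_k$ is both a function and, through the bracket, the derivation $\partial_{\theta_k}$. We therefore replace (2.1) by
\begin{equation}
f_k=\theta_k+\theta_k\theta_{k+1}f_{k+2}
=\theta_k+\theta_k\theta_{k+1}\theta_{k+2}+\theta_k\theta_{k+1}\theta_{k+2}\theta_{k+3}\theta_{k+4}+\cdots.
\end{equation}
We shall see that $f_0$ and $f_1$ generate a simple Poisson superalgebra of linear growth. Further variables will be used to adjust the growth.

\subsection{General Construction}

Let $Y=\bigsqcup_{k\in\N}Y_k$ be a set of odd variables, where each $Y_k$ is finite and has a distinguished element $\theta_k$. The elements of $Y_k$ are said to have {\it level} $k$. A {\it monomial} is a product of finitely many distinct variables, written in a fixed order. Let $\hat\Lambda$ be the space of all linear combinations of monomials, infinite ones included. A monomial has only finitely many factorizations, so $\hat\Lambda$ is a supercommutative algebra. The left partial derivatives $\partial_y$, $y\in Y$, act on it.

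Denote by $\Lambda_m$ the Grassmann algebra in the variables of level $<m$. Then
\begin{equation}
\dim\Lambda_m=2^{N(m)},\qquad N(m)=|Y_0|+\cdots+|Y_{m-1}|.
\end{equation}
Let $\rho_m:\hat\Lambda\to\Lambda_m$ be the algebra homomorphism that deletes all monomials containing a variable of level $\geq m$.

For a monomial $u$ and a variable $y$ of level $j$ occurring in $u$, set
\begin{equation}
\delta_y(u)=1+\sum_{i<j,\ \theta_i\nmid u}2^i,\qquad \delta(u)=\max_{y\mid u}\delta_y(u),\qquad\delta(1)=0.
\end{equation}

{\bf Lemma 2.1}. {\it Let $u$ and $v$ be monomials.

{\rm (a)} If $\delta(u)\leq2^k$ and $u$ contains a variable of level $j>k$, then $u$ is divisible by $\theta_k\theta_{k+1}\cdots\theta_{j-1}$.

{\rm (b)} If $u$ and $v$ have no common variable, then $\delta(uv)\leq\max\{\delta(u),\delta(v)\}$.

{\rm (c)} If $u$ and $v$ have exactly one common variable $z$, and $w$ is the product of all their other variables, then $\delta(w)\leq\delta(u)+\delta(v)$.}
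\psp

{\it Proof}. In (a), the absence of some $\theta_i$ with $k\leq i<j$ would give $\delta(u)\geq1+2^k$. Part (b) holds because adding variables to $u$ cannot increase $\delta_y(u)$.

For (c), let $y$ be a variable of $w$. By symmetry, we may assume that it occurs in $u$. Let $j$ be its level. If $z$ is not among $\theta_0,\dots,\theta_{j-1}$, then $\delta_y(w)\leq\delta_y(u)$. Suppose that $z=\theta_l$ with $l<j$, and put
\begin{equation}
\sigma=\sum_{i<l,\ \theta_i\mid v}2^i,\qquad\mbox{so that}\qquad\delta_z(v)=2^l-\sigma.
\end{equation}
The variables counted in $\sigma$ do not occur in $u$, since $z$ is the only common variable. They all occur in $w$. The only variable of $u$ that is absent from $w$ is $\theta_l$. Hence
\begin{equation}
\delta_y(w)\leq\delta_y(u)-\sigma+2^l=\delta_y(u)+\delta_z(v).\qquad\Box
\end{equation}

Let $\PP_n$ be the space of series all of whose monomials satisfy $\delta\leq n$, and let $\PP=\bigcup_n\PP_n$. Note that $\PP$ contains every $\Lambda_m$. For $p,q\in\PP$ with $p$ homogeneous, define
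\begin{equation}
\{p,q\}=(-1)^{|p|+1}\sum_{y\in Y}(\partial_yp)(\partial_yq).
\end{equation}
In particular, $\{y,q\}=\partial_yq$ for $y\in Y$. The bracket of two monomials vanishes unless they have exactly one common variable. In that case it is $\pm w$, with $w$ as in Lemma 2.1(c).
\psp

{\bf Proposition 2.2}. {\it The sum in {\rm(2.7)} has finitely many nonzero terms, and $\PP$ is a Poisson superalgebra with
\begin{equation}
\PP_n\PP_{n'}+\{\PP_n,\PP_{n'}\}\subset\PP_{n+n'}.
\end{equation}
Let $p,q\in\PP_{2^k}$ and $m=k+2$. Write $p^+=p-\rho_m(p)$ and $q^+=q-\rho_m(q)$. Then
\begin{equation}
p^+q^+=\{p^+,q^+\}=0,\qquad\rho_m(\{p,q\})=\{\rho_m(p),\rho_m(q)\}.
\end{equation}
Every element of $\PP$ with zero constant term is nilpotent.}
\psp

{\it Proof}. Let $p,q\in\PP_{2^k}$, and let $y$ have level $>k$. By Lemma 2.1(a), both $\partial_yp$ and $\partial_yq$ are divisible by $\theta_k$, so their product is zero. Thus only variables of level $\leq k$ contribute to (2.7). The inclusion (2.8) follows from Lemma 2.1(b) and (c).

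For a finite set $Z\subset Y$, formula (2.7) with the sum restricted to $Z$ defines a Poisson bracket on all of $\hat\Lambda$. It is the standard bracket on the Grassmann algebra of $Z$ (cf. [K]), extended linearly over the series in the other variables. Each instance of the Poisson axioms in $\PP$ involves finitely many brackets, and they can all be computed with one such $Z$. So the axioms hold in $\PP$.

By Lemma 2.1(a), every monomial of $p^+$ or $q^+$ is divisible by $\theta_k\theta_{k+1}$. This gives the first part of (2.9). The second part holds because $\rho_m$ is multiplicative and commutes with $\partial_y$ for $y$ of level $\leq k$.

Finally, suppose that $p$ has zero constant term, and expand a power of $p=\rho_m(p)+p^+$. A term vanishes if it has two factors $p^+$, or more than $N(m)$ factors $\rho_m(p)$. Hence $p^{N(m)+2}=0$.$\qquad\Box$
\psp

The next lemma shows that even elements alone cannot generate an infinite-dimensional Lie algebra.
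\psp

{\bf Lemma 2.3}. {\it Finitely many even elements of $\PP$ generate a finite-dimensional Lie algebra. For every homogeneous $s\in\PP$, the operator $\ad s=\{s,\cdot\}$ on $\PP$ is algebraic.}
\psp

{\it Proof}. Let $S\subset\PP_{2^k}$ be a finite set of even elements. Constants are central, so we may assume that the elements of $S$ have zero constant term. Put $m=k+3$. For a monomial $u$, let $\nu(u)$ be the number of its variables of level $<m$. Let $\PP^{j}$ be the space of elements of $\PP$ all of whose monomials satisfy $\nu\geq j$. Then
\begin{equation}
\{\PP^i,\PP^j\}\subset\PP^{i+j-2},\qquad\PP^{N(m)+1}=\{0\}.
\end{equation}

Let $Q$ be the quadratic part of $\Lambda_m$. It is a finite-dimensional Lie algebra. A monomial of $s\in S$ either lies in $\Lambda_m$ and has even degree, or is divisible by $\theta_k\theta_{k+1}\theta_{k+2}$. Therefore
\begin{equation}
s=q_s+h_s\qquad\mbox{with}\quad q_s\in Q,\quad h_s\in\PP^3.
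\end{equation}
The algebra $\hat\Lambda$ is the tensor product of $\Lambda_m$ and the algebra of series in the remaining variables, and $Q$ acts only on the first factor. So the $h_s$ generate a finite-dimensional $Q$-module $U\subset\PP^3$. By (2.10), a bracket of $t$ elements of $U$ lies in $\PP^{t+2}$. Thus $U$ generates a nilpotent, hence finite-dimensional, Lie algebra $H$. It is normalized by $Q$, so $Q+H$ is a finite-dimensional Lie algebra containing $S$.

Now let $\chi$ be the characteristic polynomial of $\ad q_s$ on $\Lambda_m$. Then $\chi(\ad q_s)=0$ on $\PP$. The operator $\ad q_s$ preserves each $\PP^j$, while $\ad h_s$ maps $\PP^j$ into $\PP^{j+1}$. Hence $\chi(\ad s)$ maps $\PP^j$ into $\PP^{j+1}$, and $\chi(\ad s)^{N(m)+1}=0$. For odd $s$, use $2(\ad s)^2=\ad\{s,s\}$.$\qquad\Box$

\section{Simple Poisson Superalgebras}

In this section, we choose the variables according to $\gamma$, and then construct a family of simple subalgebras of $\PP$.

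Fix an admissible function $\gamma$, and set
\begin{equation}
E(k)=\left\lfloor\log_2\frac{\gamma(2^k)}{2^k\gamma(1)}\right\rfloor,\qquad e_k=E(k+1)-E(k).
\end{equation}
By (1.1), there is $r\in\N$ such that $0\leq e_k\leq r$ for all $k$. Take $Y_k=\{\theta_k,\zeta_{k,1},\dots,\zeta_{k,e_k}\}$, and put $\zeta_{k,s}=0$ for $e_k<s\leq r$. Then $N(k)=k+E(k)$, so
\begin{equation}
\frac{\gamma(2^k)}{2\gamma(1)}<\dim\Lambda_k\leq\frac{\gamma(2^k)}{\gamma(1)}.
\end{equation}

For a sequence $y=(y_k)_{k\in\N}$ with $y_k\in Y_k\cup\{0\}$, define the odd series
\begin{equation}
T_k(y)=\sum_{j\geq k,\ j\equiv k\ ({\rm mod}\ 2)}\theta_k\theta_{k+1}\cdots\theta_{j-1}\,y_j
=y_k+\theta_k\theta_{k+1}T_{k+2}(y).
\end{equation}
By (2.4), $T_k(y)\in\PP_{2^k}$. The sequence $y_k=\theta_k$ gives the series $f_k$ of (2.2).

Fix $\varepsilon=(\varepsilon_k)\in\{0,1\}^{\N}$. We use the $r+2$ sequences
\begin{equation}
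(\theta_k)_k,\qquad(\varepsilon_k\theta_k)_k,\qquad(\zeta_{k,s})_k\quad\mbox{for }1\leq s\leq r.
\end{equation}
Let $S$ consist of $T_0(y)$ and $T_1(y)$ for these sequences $y$. Let $B=B_{\gamma,\varepsilon}$ be the Poisson subalgebra of $\PP$ generated by $S$.
\psp

{\bf Theorem 3.1}. {\it The Poisson superalgebra $B$ contains every variable of $Y$, is simple, and has growth $\gamma$.}
\psp

{\it Proof}. We first recover the variables from the generators. For $p\in B$, let $\ell(p)$ be the least $n$ with $p\in B(n)$.

The series $\theta_k\theta_{k+1}f_{k+2}$ has zero bracket with itself, because any two of its monomials have two common variables. Hence
\begin{equation}
\{f_k,f_k\}=1+2\theta_{k+1}f_{k+2}.
\end{equation}
All monomials of $f_{k+1}-\theta_{k+1}$ and of $\theta_{k+1}f_{k+2}$ are divisible by $\theta_{k+1}\theta_{k+2}$. So
\begin{equation}
\{f_{k+1},\{f_k,f_k\}\}=2\{\theta_{k+1},\theta_{k+1}f_{k+2}\}=2f_{k+2}.
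\end{equation}
By induction, $f_k\in B$ and $\ell(f_k)\leq2^k$. Since $f_{k+1}$ is divisible by $\theta_{k+1}$, we have $f_kf_{k+1}=\theta_kf_{k+1}$ for all $k$. Applying this twice gives $f_kf_{k+1}f_{k+2}=\theta_k\theta_{k+1}f_{k+2}$. Therefore
\begin{equation}
\theta_k=f_k-f_kf_{k+1}f_{k+2},\qquad\ell(\theta_k)\leq7\cdot2^k.
\end{equation}

Let $y$ be one of the sequences (3.4). By (3.3),
\begin{equation}
T_{k+2}(y)=\{\theta_{k+1},\{\theta_k,T_k(y)\}\},\qquad y_k=T_k(y)-\theta_k\theta_{k+1}T_{k+2}(y).
\end{equation}
The first formula gives $\ell(T_{k+2}(y))\leq\ell(T_k(y))+21\cdot2^k$. So $\ell(T_k(y))\leq7\cdot2^k$ by induction. The second then gives $\ell(y_k)\leq49\cdot2^k$. In particular, $Y\subset B$.

There are at most $r+1$ variables on each level. Summing their lengths, we obtain
\begin{equation}
\Lambda_k\subset B(c\,2^k),\qquad c=49(r+1).
\end{equation}
For $n\geq c$, choose $k$ with $c\,2^k\leq n<c\,2^{k+1}$. Then (1.1), (3.2) and (3.9) show that $\dim B(n)$ is at least a constant multiple of $\gamma(n)$.

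Next we prove the upper bound. Given $n\geq1$, let $k$ be least with $2n\leq2^k$, and put $m=k+2$. Since $S\subset\PP_2$, (2.8) gives
\begin{equation}
B(n)\subset\PP_{2n}\subset\PP_{2^k}.
\end{equation}
For a generator $g=T_i(y)$ with $i\in\{0,1\}$, write
\begin{equation}
g=\rho_m(g)+\theta_i\cdots\theta_{m-1}\,g^{\sharp},\qquad
g^{\sharp}=\sum_{j\geq m,\ j\equiv i\ ({\rm mod}\ 2)}\theta_m\cdots\theta_{j-1}\,y_j.
\end{equation}
The series $g^{\sharp}\in\PP$ has no constant term and involves only variables of level $\geq m$. Set $D=\sum_{g\in S}\Lambda_mg^{\sharp}$. Since $\{\Lambda_m,g^{\sharp}\}=0$, we have
\begin{equation}
\Lambda_mD+\{\Lambda_m,D\}\subset D,\qquad\rho_m(D)=\{0\}.
\end{equation}

We claim that every word in $S$ of length at most $n$ lies in $\Lambda_m+D$. For generators, this is (3.11). A longer word is $pq$ or $\{p,q\}$ with shorter words $p$ and $q$. By induction, $p^+=p-\rho_m(p)$ and $q^+=q-\rho_m(q)$ lie in $D$. By (3.10) and (2.9), their product and their bracket vanish. The remaining terms lie in $\Lambda_m+D$ by (3.12). This proves the claim. Since $2^m<16n$, we conclude that
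\begin{equation}
\dim B(n)\leq(1+|S|)\dim\Lambda_m\leq(1+|S|)\frac{\gamma(16n)}{\gamma(1)}\leq(1+|S|)\,C^4\,\frac{\gamma(n)}{\gamma(1)}.
\end{equation}
So $B$ has growth $\gamma$.

Finally, let $I$ be a nonzero Poisson ideal of $B$. Since $Y\subset B$, it is stable under all the $\partial_y$. Take $0\neq p\in I$ and a monomial occurring in $p$. Differentiating with respect to the variables of this monomial, we obtain an element of $I$ with nonzero constant term. By Proposition 2.2, it is a nonzero scalar plus a nilpotent element, so it is invertible in $B$. Thus $I=B$.$\qquad\Box$
\psp

{\bf Remark 3.2}. For $\gamma(n)=n$ and $\varepsilon=0$, we may take $r=0$. Then $B$ is generated by the two odd elements $f_0,f_1$, and (3.13) gives $\dim B(n)\leq48n$.

\section{Simple Lie and Jordan Superalgebras}

In this section, we turn $B=B_{\gamma,\varepsilon}$ into a Lie superalgebra and a Jordan superalgebra of the same growth. We then count isomorphism classes.

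Adjoin three new variables $\xi_1,\xi_2,\xi_3$ to $Y_0$. Let $G=G^0\oplus G^1\oplus G^2\oplus G^3$ be their Grassmann algebra, graded by degree. Then $P=G\otimes B$ is a Poisson subalgebra of the algebra $\PP$ of the enlarged set of variables. For homogeneous $a,a'\in G$ and $b,b'\in B$,
\begin{equation}
\{ab,a'b'\}=(-1)^{|b||a'|}\bigl(\{a,a'\}\,bb'+aa'\{b,b'\}\bigr).
\end{equation}
In particular, for distinct $i,j,l$,
\begin{equation}
\{\xi_i\xi_jb,\xi_j\xi_lb'\}=\xi_i\xi_l\,bb',\qquad\{b,ab'\}=(-1)^{|a||b|}a\{b,b'\},
\end{equation}
\begin{equation}
\{\xi_i\xi_jb,\xi_jb'\}=(-1)^{|b|}\xi_i\,bb',\qquad\{\xi_i\xi_jb,\xi_lb'\}=(-1)^{|b|}\xi_i\xi_j\xi_l\{b,b'\}.
\end{equation}
Set
\begin{equation}
P'=(G^0+G^1+G^2)B+G^3\{B,B\},\qquad L=L_{\gamma,\varepsilon}=P'/\F1.
\end{equation}
A bracket of two elements of $G$ has no component in $G^3$. So $\{P,P\}\subset P'$ by (4.1), and $L$ is a Lie superalgebra.
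\psp

{\bf Theorem 4.1}. {\it The Lie superalgebra $L$ is simple and has growth $\gamma$. It is generated by the images of
\begin{equation}
\xi_i,\quad\xi_i\xi_j,\quad g,\quad\xi_i\xi_jg\qquad(1\leq i\neq j\leq3,\ g\in S).
\end{equation}
It has properties {\rm(a)}, {\rm(b)} and {\rm(c)} of the Main Theorem.}
\psp

{\it Proof}. Let $R(n)\subset P'$ be the span of the Lie words of length at most $n$ in (4.5). By the Leibniz and Jacobi identities, $B(n)$ is spanned by $1$ and by products of elements
\begin{equation}
b=\{g_1,\{g_2,\dots,\{g_{t-1},g_t\}\dots\}\},\qquad g_1,\dots,g_t\in S,
\end{equation}
whose lengths add up to at most $n$. The second formula in (4.2) gives $\xi_i\xi_jb\in R(t)$ for such $b$. The first formula then handles products. Together with (4.1), this yields
\begin{equation}
G^2B(n)\subset R(n)\subset G\,B(n).
\end{equation}
Bracketing $G^2B$ with the $\xi_i$, we obtain $G^1B$ and $B$. Then (4.3) gives $G^3\{B,B\}$. So (4.5) generates $P'$. By (4.7),
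\begin{equation}
\dim B(n)\leq\dim L(n)\leq8\dim B(n),
\end{equation}
and $L$ has growth $\gamma$.

Let $I\subset P'$ be the preimage of a nonzero ideal of $L$, and set
\begin{equation}
I_B=\{b\in B\mid\xi_1b,\ \xi_2b,\ \xi_3b\in I\}.
\end{equation}
Since $\{\xi_j\xi_i,\xi_ib\}=\xi_jb$, any one of the three conditions implies the others. By (4.2) and (4.3), $I_B$ is a Poisson ideal of $B$.

We show that $I_B\neq\{0\}$. Take a nonconstant homogeneous $p\in I$. If $p\in B$, then $\partial_yp\neq0$ for some variable $y\in B$, and $\{\xi_1y,p\}=\xi_1\partial_yp\in I$. If $p\notin B$, we bracket $p$ with suitable $\xi_i$ to lower its degree in $\xi_1,\xi_2,\xi_3$ to exactly one. After renumbering, we may thus assume that
\begin{equation}
p=b_0+\xi_1b_1+\xi_2b_2+\xi_3b_3,\qquad b_i\in B,\quad b_1\neq0.
\end{equation}
Then
\begin{equation}
\{\xi_3\xi_2,\{\xi_2\xi_1,p\}\}=\{\xi_3\xi_2,\xi_2b_1-\xi_1b_2\}=\xi_3b_1\in I.
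\end{equation}
In both cases, $I_B\neq\{0\}$.

By Theorem 3.1, $I_B=B$, that is, $G^1B\subset I$. Hence $B=\{\xi_1,\xi_1B\}\subset I$, and $G^3\{B,B\}\subset I$ by (4.3). Since $1=\{\theta_0,\theta_0\}$, we have $\xi_1\xi_2\xi_3\in I$. Bracketing with the $\xi_i$ gives $G^2\subset I$, and then (4.2) gives $G^2B\subset I$. Thus $I=P'$, and $L$ is simple.

Property (b) and the local finiteness in (a) follow from Lemma 2.3. The elements $\theta_i\theta_j$ with $i<j<2t$ span a copy of $so_{2t}$ in the even part of $L$. Over the algebraic closure of $\F$, it contains $gl_t$. No nontrivial multilinear Lie identity holds in $gl_t$ for all $t$. This proves (a).

Suppose that $L$ is finitely presented. Then it has a finite set of defining relations in the generators (4.5). Evaluated in $P'$, these relations are constants. Choose $k$ such that $\PP_{2^k}$ contains the values of all their subwords, and put $m=k+2$. By (2.9), the images of (4.5) under $\rho_m$ satisfy the same relations in $\Lambda_m/\F1$. This gives a homomorphism from $L$ to a finite-dimensional Lie superalgebra, which does not kill $\xi_1$. That is impossible, because $L$ is simple and infinite-dimensional. This proves (c).$\qquad\Box$
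\psp

The {\it Kantor double} of a Poisson superalgebra $B$ is the space $B\oplus Bx$, where $|bx|=|b|+1$, with the product
\begin{equation}
\begin{array}{ll}
a\circ b=ab,&\quad a\circ(bx)=(ab)x,\\[1mm]
(ax)\circ b=(-1)^{|b|}(ab)x,&\quad(ax)\circ(bx)=(-1)^{|b|}\{a,b\}.
\end{array}
\end{equation}
By a theorem of Kantor [Ka], it is a unital Jordan superalgebra. Let $J=J_{\gamma,\varepsilon}$ be the Kantor double of $B_{\gamma,\varepsilon}$. Its simplicity is a case of the criterion of King and McCrimmon [KM]; we include the short argument.
\psp

{\bf Theorem 4.2}. {\it The Jordan superalgebra $J$ is simple, is generated by $S\cup\{x\}$, and has growth $\gamma$.}
\psp

{\it Proof}. For homogeneous $a,b\in B$, we have $\{a,b\}=\pm(a\circ x)\circ(b\circ x)$. So a Poisson word of length $n$ is, up to sign, a Jordan word of length at most $3n-2$. Together with (4.12), this gives
\begin{equation}
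B(n)+B(n)x\subset J(3n),\qquad J(n)\subset B(n)+B(n)x.
\end{equation}
The statements on generation and growth follow.

Let $I$ be a nonzero ideal of $J$, and set $I_B=\{a\in B\mid ax\in I\}$. Since $(a+bx)\circ x=ax$, we have $I_B\neq\{0\}$. The formulas
\begin{equation}
b\circ(ax)=(ba)x,\qquad((ax)\circ(bx))\circ x=\pm\{a,b\}x
\end{equation}
show that $I_B$ is a Poisson ideal. By Theorem 3.1, $I_B=B$. Hence $1=-(\theta_0x)\circ(\theta_0x)\in I$.$\qquad\Box$
\psp

It remains to vary the field and the parameter $\varepsilon$.
\psp

{\bf Theorem 4.3}. {\it Fix $\gamma$, and let $A_{\varepsilon}$ denote one of the families $B_{\gamma,\varepsilon}$, $L_{\gamma,\varepsilon}$, $J_{\gamma,\varepsilon}$. Each $A_{\varepsilon}$ remains simple under extension of the base field. For each $\varepsilon$, there are only countably many $\varepsilon'$ with $A_{\varepsilon'}\cong A_{\varepsilon}$. In particular, each family has continuum many isomorphism classes.}
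\psp

{\it Proof}. Our generators have rational coefficients. Series with rational coefficients that are independent over $\Q$ stay independent over $\F$. So $A_{\varepsilon}=\F\otimes_{\Q}A_{\varepsilon}^{\Q}$, where $A_{\varepsilon}^{\Q}$ is the same algebra constructed over $\Q$. Since Theorems 3.1, 4.1 and 4.2 hold over every field of characteristic 0, the first statement follows.

Let $\Phi$ be the free superalgebra over $\Q$ of the relevant type, on symbols corresponding to the generators listed above. It does not depend on $\varepsilon$. Let $R_{\varepsilon}$ be the kernel of the evaluation map $\Phi\to A_{\varepsilon}$.

Formulas (3.6)--(3.8) express $\varepsilon_k\theta_k$ as a Poisson polynomial in the generators, and this polynomial does not depend on $\varepsilon$. In the same way, (4.12) expresses $\varepsilon_k\theta_k$ as a Jordan polynomial, and the proof of (4.7) expresses $\varepsilon_k\xi_1\xi_2\theta_k$ as a Lie polynomial, both independent of $\varepsilon$. In each case, the polynomial lies in $R_{\varepsilon}$ if and only if $\varepsilon_k=0$. Thus $R_{\varepsilon}$ determines $\varepsilon$.

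If $A_{\varepsilon'}\cong A_{\varepsilon}$, then $R_{\varepsilon'}$ is the kernel of some homomorphism $\Phi\to A_{\varepsilon}$. Fix a countable basis of $A_{\varepsilon}^{\Q}$. Such a homomorphism is given by a finite list of basis vectors for each generator, together with their coefficients $c_1,\dots,c_t\in\F$. The coordinates of the image of any element of $\Phi$ are polynomials in $c_1,\dots,c_t$ over $\Q$. So the kernel depends only on the lists and on the ideal of $\Q[X_1,\dots,X_t]$ vanishing at $(c_1,\dots,c_t)$. There are countably many lists. There are also countably many ideals, since the ring is countable and Noetherian. Hence there are countably many possible kernels.$\qquad\Box$
\psp

Theorems 3.1 and 4.1--4.3 together prove the Main Theorem.
\psp

{\bf Remark 4.4}. (a) For a smooth affine curve $X$, the Lie algebra $\Vect(X)$ is not locally finite-dimensional. Indeed, two vector fields with poles of different orders at a point at infinity generate fields with poles of unbounded order. So no subalgebra of the even part of $L$ maps onto $\Vect(X)$ or onto the Witt algebra. In particular, $L$ is neither a superconformal algebra nor the superalgebra of vector fields on a smooth affine supercurve. For $\gamma(n)=n$, this is the negative answer stated in the introduction.

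(b) For $\gamma(n)=n^{\alpha}$ with $1<\alpha<2$, the algebra $J_{\gamma,\varepsilon}$ is a finitely generated simple unital Jordan superalgebra whose Gelfand--Kirillov dimension lies in Bergman's gap.

\vspace{0.6cm}
\noindent{\Large\bf References}

\begin{description}

\item[{[CLY]}] H. Chen, M. Liu and Y. Yang, Finite conformal models and the Kac--van de Leur conjecture, arXiv:2611.29212.

\item[{[CK]}] S.-J. Cheng and V. G. Kac, A new $N=6$ superconformal algebra, {\it Commun. Math. Phys.} {\bf 186} (1997), 219--231.

\item[{[CP]}] O. A. de Morais Costa and V. Petrogradsky, Fractal just infinite nil Lie superalgebra of finite width, arXiv:1707.06614.

\item[{[K]}] V. G. Kac, Lie superalgebras, {\it Adv. Math.} {\bf 26} (1977), 8--96.

\item[{[KvL]}] V. G. Kac and J. W. van de Leur, On classification of superconformal algebras, in {\it Strings '88}, World Scientific, 1989, 77--106.

\item[{[KMZ]}] V. G. Kac, C. Mart\'{\i}nez and E. Zelmanov, Graded simple Jordan superalgebras of growth one, {\it Mem. Amer. Math. Soc.} {\bf 150} (2001), no. 711.

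\item[{[Ka]}] I. L. Kantor, Connection between Poisson brackets and Jordan and Lie superalgebras, in {\it Lie Theory, Differential Equations and Representation Theory}, Montreal, 1990, 213--225.

\item[{[KM]}] D. King and K. McCrimmon, The Kantor construction of Jordan superalgebras, {\it Comm. Algebra} {\bf 20} (1992), 109--126.

\item[{[KL]}] G. R. Krause and T. H. Lenagan, {\it Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\item[{[MZ]}] C. Mart\'{\i}nez and E. Zelmanov, Jordan algebras of Gelfand--Kirillov dimension one, {\it J. Algebra} {\bf 180} (1996), 211--238.

\item[{[M1]}] O. Mathieu, Classification of simple graded Lie algebras of finite growth, {\it Invent. Math.} {\bf 108} (1992), 455--519.

\item[{[M2]}] ---, On simple Lie algebras of GK-dimension one, arXiv:2612.48864.

\item[{[P]}] V. Petrogradsky, Fractal nil graded Lie superalgebras, {\it J. Algebra} {\bf 466} (2016), 229--283.

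\item[{[PS1]}] V. Petrogradsky and I. Shestakov, On Jordan doubles of slow growth of Lie superalgebras, arXiv:1806.10485.

\item[{[PS2]}] ---, Fractal nil graded Lie, associative, Poisson, and Jordan superalgebras, arXiv:1804.08441.

\end{description}
\end{document}
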